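# A generalized area law on arbitrary graphs of large degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Kuwahara proved that gapped ground states of fully connected Hamiltonians with couplings of size $1/n$ have entanglement entropy $O(\log n)$. Their bound adds up single-site entropies, so it is insensitive to the boundary of the region. We prove a bound in terms of the boundary. If all pair couplings are $O(1/D)$ and the local energy is bounded, the entropy of a region $A$ is $O(\log D)$ times the sum of the squared couplings crossing the cut, up to a remainder $|A|D^{-M}$ for any fixed $M$. No geometry or symmetry is assumed. On every graph of degree $D=n^{\Omega(1)}$ this gives the optimal generalized area law $S_A=O(|\partial A|D^{-2}\log D)$. For Kac-normalized power-law interactions it closes the gap between the known upper and lower bounds across regular cuts, except for one logarithm at a single marginal exponent.

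---

An area law states that the entanglement of a gapped ground state is controlled by the interactions crossing a cut. It holds for chains [1], and a recent preprint proves it on the square lattice [2]. The generalized area law asks for the same conclusion on an arbitrary interaction graph, with area measured by the number of cut edges. It is false without further hypotheses [3].

Kim and Kuwahara [4] found a positive result for couplings that are individually weak. On the complete graph with Kac normalization they proved $S_A=O(\log n)$, and they later showed that this logarithm is attained [5, 6]. Their argument shows that each site is almost pure and then applies subadditivity. On a graph of degree $D$ it gives $O(|A|D^{-1}\log D)$, which is proportional to the volume. For two-body power-law interactions and regular cuts of a lattice, they improved on this by real-space coarse graining [5]. The resulting bounds exceed the known examples by polylogarithmic or polynomial factors.

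Here we replace the volume by the boundary, on every graph and for every cut. The logarithmic law of Ref. [4] is the special case of the complete graph, and all three regular-cut bounds of Ref. [5] are improved. The total interaction at a site may be much larger than the gap, so the Hamiltonian need not be a small perturbation of decoupled sites. Only the gap of the full Hamiltonian is used.

The proof measures the sites of $A$ one at a time and bounds the information that each outcome carries about the complement. The main step shows that, to any fixed order in $1/D$, the total information is controlled by the couplings across the cut.

## Results

### Setup

Let $\Lambda$ be a set of $n$ qudits of dimension $d$, and let

$$H=\sum_{|Z|\le k}h_Z,\qquad J_{ij}=\sum_{Z\ni i,j}\|h_Z\|\quad(i\ne j).$$

We assume that $H$ has a unique ground state $\Omega$ with gap at least $\Delta$, and that for some $g$ and $D\ge2$,

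$$\sum_{Z\ni i}\|h_Z\|\le g,\qquad J_{ij}\le \frac gD. \tag{1}$$

The setting of Ref. [4] is $D=n$. For a bipartition $\Lambda=A\sqcup B$, let $S_A$ be the von Neumann entropy of $\Omega$ restricted to $A$. We measure the boundary by

$$W=\frac1{g^2}\sum_{i\in A,\;j\in B}J_{ij}^2 .$$

### Boundary Bound on Bipartite Entanglement

**Theorem 1.** *For every integer $M\ge1$ there is a constant $C=C(d,k,g/\Delta,M)$ such that every bipartition satisfies*

$$S_A\le C\left(W+|A|\,D^{-M}\right)\log D. \tag{2}$$

The constant does not depend on $n$, $D$, the graph or the cut. For $D=n$ we have $W\le1/4$, so $M=1$ recovers $S_A=O(\log n)$.

Let $|\partial A|$ be the number of pairs $i\in A$, $j\in B$ with $J_{ij}\neq0$.

**Corollary 1 (generalized area law).** *For each fixed $\kappa$, every region with $|A|\le D^\kappa$ satisfies*

$$S_A\le C_\kappa\,|\partial A|\,\frac{\log D}{D^2}. \tag{3}$$

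*In particular, (3) holds for all cuts when $D\ge n^{1/\kappa}$.*

*Proof.* If $|\partial A|=0$, the unique ground state is a product across the cut. Otherwise use $W\le|\partial A|/D^2$ and take $M\ge\kappa+2$. $\square$

On a graph of degree $D$, this improves the site-by-site bound by the factor $|\partial A|/(D|A|)$. For example, take Kac interactions of range $R$ in any dimension $\nu$. A cube of side $\ell\in[R,R^\kappa]$ then has entropy $O((\ell/R)^{\nu-1}\log R)$, whatever the size of the system.

### Kac-Normalized Power-Law Interactions

Consider a $\nu$-dimensional cubic lattice of side $\ell$, so that $n=\ell^\nu$, with

$$J_{ij}\le J\,\ell^{\alpha-\nu}\,r_{ij}^{-\alpha},\qquad 0\le\alpha<\nu .$$

Following Ref. [5], call a cut regular if its boundary can be covered by $O((\ell/r)^{\nu-1})$ cubes of side $r$ for every $1\le r\le\ell$.

**Corollary 2.** *Regular cuts obey the bounds in the last column, up to constant factors.*

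| Exponent | Ref. [5], Theorems 1 and 2 ($k=2$) | This work (any $k$) |
|---|---|---|
| $\alpha<\nu/2$ | $\log n$ | $\log n$ |
| $\nu/2\le\alpha<(\nu+1)/2$ | $\mathrm{polylog}\,n$ | $\log n$ |
| $\alpha=(\nu+1)/2<\nu$ | $n^{\varepsilon}$ | $\log^2 n$ |
| $(\nu+1)/2<\alpha<\nu$ | $n^{\frac{2\alpha-\nu-1}{\nu-1}+\varepsilon}$ | $n^{\frac{2\alpha-\nu-1}{\nu}}\log n$ |

*Proof.* At most $O(r\ell^{\nu-1})$ sites of $A$ lie within distance $r$ of $B$. Hence

$$W\le C\ell^{2\alpha-\nu-1}\sum_{r\le\nu\ell}r^{\nu-2\alpha}.$$

Apply Theorem 1 with $D\asymp\ell^{\nu-\alpha}$ and $M\ge\nu/(\nu-\alpha)$. $\square$

### Optimality

We use the dimer model of Ref. [5], with the dimers placed across the cut. Give each qubit the term $|1\rangle\langle1|$, and couple $m$ disjoint crossing pairs by $-D^{-1}\sigma^x\sigma^x$. The gap is $\sqrt{1+D^{-2}}-D^{-1}\ge1/2$. Each pair has smaller Schmidt weight $\frac12[1-(1+D^{-2})^{-1/2}]\asymp D^{-2}$. Thus

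$$S_A\asymp mD^{-2}\log D\asymp W\log D,$$

which saturates (3) and the boundary term of (2).

Nearest-neighbor pairs along a flat cut, with $m=\ell^{\nu-1}$ and $D=\ell^{\nu-\alpha}$, saturate the last row of the table. The first two rows are saturated by Corollary 1 of Ref. [6]. It provides a uniformly gapped model with couplings $O(1/n)$ and entropy $\Theta(\log n)$ between two halves, and such couplings satisfy the power-law bound for every $\alpha$.

## Discussion

For harmonic lattices, area laws follow from explicit formulas for the Gaussian ground state [7]. Weakly coupled spins resemble oscillators through the Holstein–Primakoff approximation [8], but corrections to that approximation occur at every site and could add a volume term. Theorem 1 shows that no such term appears at any finite order in $1/D$. It also explains the threshold $\alpha=(\nu+1)/2$ of Ref. [5] as the point where $W$ ceases to be bounded.

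The result has three limitations.

1. Because of the remainder in (2), it gives no area law when $D$ is fixed and $|A|\to\infty$. It therefore neither contains the result of Ref. [2] nor conflicts with Ref. [3].
2. We do not track the dependence on $g/\Delta$, which is explicit in Ref. [4].
3. We do not know whether the second logarithm at $\alpha=(\nu+1)/2$ is necessary.

## Methods

This section outlines the argument. Supplementary Notes 1–5 contain the complete proof.

### Polynomial Observables

We describe an operator by the ground-state expectations of its formal derivatives. The gap–variance trade-off [9] bounds its fluctuations by the $\ell^2$ norm of these coefficients. We iterate the trade-off in the way that Poincaré inequalities are iterated in Refs. [10, 11].

We then introduce a class of coefficient tensors that is closed under the contractions we need. The norm estimate is in the spirit of the graph-sum bounds of Ref. [12]. The class also records that connecting different sites is costly, and that entries crossing the cut have total squared weight $O(W)$.

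### Annihilators and Elimination

To leading order, the Heisenberg evolution of the coefficients is linear, and the gap makes this evolution stable. A spectral filter of the kind used in quasi-adiabatic continuation [13] then produces polynomials that annihilate $\Omega$ to any fixed order. Restricting them to $A$ costs $O(W)$ in total squared norm. We use the restricted polynomials to eliminate all variables except the outcomes already measured.

### From Conditional Correlations to Entropy

After a complete measurement of $A$, the state of $B$ is pure. Hence $S_A$ equals the mutual information between the outcomes and $B$. We expand this by the chain rule, a device also used for high-degree graphs in Ref. [14]. The elimination step bounds each term, and averaging over the measurement order gives (2).

---

# Supplementary Information

## Supplementary Note 1. Setup and basic estimates

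Set $g=1$, $\epsilon=D^{-1/2}$ and $N=4M$. Shift $H$ so that $H\Omega=0$, and write $\langle O\rangle=\langle\Omega|O|\Omega\rangle$. All constants depend only on $d,k,\Delta,M$. We may assume that $\epsilon$ is smaller than any such constant, since otherwise (2) follows from $S_A\le|A|\log d$. For matrices, $O(\epsilon)$ refers to the operator norm.

For a nonempty set $X$ of sites, let $J_X=\sum_{Z\supseteq X}\|h_Z\|$. Then

$$J_X\le1,\qquad J_X\le\epsilon^2\ \text{ if }|X|\ge2,\qquad \sum_jJ_{X\cup\{j\}}\le kJ_X. \tag{S.1}$$

### A. Letters and coefficients

At site $i$, let $|0\rangle$ be a leading eigenvector of the reduced state $\rho_i$. Put $P_i=|0\rangle\langle0|$ and $Q_i=1-P_i$. Complete $|0\rangle$ to an orthonormal basis by vectors $|\mu\rangle$, $1\le\mu<d$. Choose a second basis $|e_s\rangle$, related to the first by a real orthogonal matrix, with $\langle e_s|0\rangle=d^{-1/2}$. Define

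$$x_\mu=\sqrt d\sum_s\langle e_s|\mu\rangle\,|e_s\rangle\langle e_s|,\qquad p_\mu=i\bigl(|0\rangle\langle\mu|-|\mu\rangle\langle0|\bigr).$$

Then $x_\mu|0\rangle=ip_\mu|0\rangle=|\mu\rangle$. Let $\{z_\lambda\}$ be a Hilbert–Schmidt orthonormal Hermitian basis of the operators on the range of $Q_i$. The identity and the $x,p,z$ form an operator basis. The identity and the $x_\mu$ span the operators diagonal in $|e_s\rangle$.

Subtract from each $x,p,z$ its expectation, keeping the same names. We call the results *letters* $\sigma_a$, where $a$ specifies a site and a label. A *word* $I$ is a set of letters on distinct sites, and $\sigma_I$ is their product. A *polynomial* is a linear combination of words whose lengths are bounded by a constant depending on $k$ and $M$.

Define $\partial_a\sigma_I=\sigma_{I\setminus a}$ if $a\in I$, and $\partial_a\sigma_I=0$ otherwise. The map $\partial_a$ is bounded in operator norm. With $\partial_I=\prod_{a\in I}\partial_a$, put

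$$\hat O(I)=\langle\partial_IO\rangle,\qquad \|O\|_F^2=\sum_I|\hat O(I)|^2 .$$

We call $\hat O(I)$ the *coefficients* of $O$. Those with $|I|=r$ form a symmetric tensor $\hat O^{(r)}$, which vanishes when two sites coincide. The *linear part* of $O$ is $\sigma(\hat O^{(1)})$, where $\sigma(f)=\sum_af_a\sigma_a$.

If $O=\sum o_I\sigma_I$, then $\hat O(I)=o_I+\sum_{K\supsetneq I}o_K\langle\sigma_{K\setminus I}\rangle$. This triangular relation has three consequences.

- The coefficients can be prescribed freely, and they determine $O$.
- $O$ is Hermitian exactly when its coefficients are real.
- $O$ involves only a given set of letters exactly when $\hat O$ does.

### B. Fluctuations of polynomials

**Lemma 1.** *Every polynomial satisfies $\|O\Omega\|+\|O^\dagger\Omega\|\le C\|O\|_F$.*

*Proof.* It suffices to treat Hermitian $O$. Suppose first that $O$ involves at most one letter per site. The gap gives

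$$\Delta\operatorname{Var}(O)\le\langle OHO\rangle=\tfrac12\sum_Z\langle[O,[h_Z,O]]\rangle .$$

For fixed $Z$, write $O=\sum_I\sigma_IO_I$, where $I$ runs over words on $Z$ and $O_I$ acts trivially on $Z$. The $O_I$ commute with one another and with every operator on $Z$. Therefore

$$[O,[h_Z,O]]=\sum_{I,I'\ne\emptyset}O_I\,[\sigma_I,[h_Z,\sigma_{I'}]]\,O_{I'} .$$

Also $O_I=\sum_{K\supseteq I}(-1)^{|K\setminus I|}\sigma_{K\setminus I}\partial_KO$, with $K$ running over words on $Z$. By (S.1),

$$\|O\Omega\|^2\le\langle O\rangle^2+C\sum_{K\neq\emptyset}\|(\partial_KO)\Omega\|^2 .$$

Induction on the maximal word length proves this case.

For general $O$, choose one letter at each site independently and uniformly at random. Let $O'$ have coefficients $(d^2-1)^{|I|}\hat O(I)$ on words made of chosen letters, and zero on all other words. Then $\mathbb EO'=O$ and $\|O'\|_F\le C\|O\|_F$. The first case applies to each $O'$. $\square$

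Consequently there is a kernel $\Gamma$ of bounded operator norm such that, for polynomials,

$$\langle OO'\rangle=\sum_{K,K'}\hat O(K)\,\Gamma(K,K')\,\hat O'(K'). \tag{S.2}$$

### C. Near purity of each site

For each site $i$, decompose

$$H=H'+\bar h_i+\sum_{a\text{ at }i}\sigma_a\phi_a,\qquad \bar h_i=\sum_{a\text{ at }i}\langle\partial_aH\rangle\sigma_a,\qquad\phi_a=\partial_aH-\langle\partial_aH\rangle, \tag{S.3}$$

where $H'$ and $\phi_a$ act trivially on $i$. The first estimate below is the single-site bound of Refs. [4, 5].

**Lemma 2.**

*(a) $\|Q_i\Omega\|\le C\epsilon$ and $\|[\bar h_i,P_i]\|\le C\epsilon$.*

*(b) Let $\tau$ act on site $i$, with $\|\tau\|\le C$ and $|\langle0|\tau|0\rangle|\le C\epsilon$. Every letter at $i$ has these properties. If $O$ acts trivially on $i$, then $|\langle\tau O\rangle|\le C\epsilon(\|O\Omega\|+\|O^\dagger\Omega\|)$.*

*(c) For real vectors $f=(f_x,f_p,f_z)$ and $f'$,*

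$$\operatorname{Im}\langle\sigma(f)\sigma(f')\rangle=f_p\cdot f'_x-f_x\cdot f'_p+O(\epsilon^2|f||f'|), \tag{S.4}$$

$$|f_x|+|f_p|\le C\|\sigma(f)\Omega\|+C\epsilon^2|f|. \tag{S.5}$$

*Proof.* We have $|\hat H(I)|\le CJ_X$ for a nonempty word $I$ on the sites $X$. Lemma 1 and (S.1) therefore give $\|\phi_a\Omega\|\le C\epsilon$.

Put $q=\langle Q_i\rangle\le1-1/d$. Since $[\rho_i,P_i]=0$, only the last term of (S.3) contributes to $\langle P_iHQ_i\rangle$. Hence

$$\Delta q(1-q)\le\langle P_iHP_i\rangle=-\langle P_iHQ_i\rangle\le C\epsilon\sqrt q ,$$

so $q\le C\epsilon^2$. Stationarity gives $\langle[H,\tau]\rangle=0$ for every $\tau$ on site $i$. By (S.3), this implies $\|[\rho_i,\bar h_i]\|\le C\epsilon$. Since $\|\rho_i-P_i\|_1=2q$, part (a) follows.

For (b), write $\tau=P_i\tau P_i+Q_i\tau+P_i\tau Q_i$ and apply Cauchy–Schwarz.

For (S.4), only letters on the same site fail to commute. Their commutators can be evaluated in $|0\rangle$ with error $O(\epsilon^2)$. Choosing $f'=(f_p,-f_x,0)$ and using Lemma 1 gives (S.5). $\square$

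## Supplementary Note 2. Tensor calculus

### A. Tame tensors

A tensor is a function $T$ of a bounded number of site variables. Letter labels range over a bounded set, so we treat each choice of labels as a separate tensor. We write $\|T\|_2$ for the $\ell^2$ norm.

A *cover* is a pair $(S,S')$ of nonempty, possibly overlapping sets of variables whose union contains all the variables. Define

$$\|T\|_{S,S'}=\sup_{\|\xi\|_2=\|\eta\|_2=1}\Bigl|\sum_{\mathbf i}T(\mathbf i)\,\xi(\mathbf i_S)\,\eta(\mathbf i_{S'})\Bigr| .$$

**Definition.** A tensor is *tame* with constant $t$ if the following hold.

- **(T1)** $\|T\|_{S,S'}\le t$ for every cover.
- **(T2)** $\|1_{u\ne v}T\|_{S,S'}\le t\epsilon$ whenever the variables $u,v$ lie on the same side of the cover.
- **(T3)** $\|1_{u\in A}1_{v\in B}T\|_2\le t\sqrt W$ for all variables $u,v$.

Unless stated otherwise, $t\le C$.

Multiplying by a bounded function of one variable preserves tameness. So does multiplying by $1_{u=v}$ or $1_{u\ne v}$, because $1_{u=v}=\mathbb E[s_us_v]$ for independent random signs $s_i$.

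For a matrix $G$, tameness is equivalent to

$$\|G\|\le C,\qquad\max_i\|[1_{\{i\}},G]\|_2\le C\epsilon,\qquad\|[1_A,G]\|_2\le C\sqrt W. \tag{S.6}$$

In particular, the inverse of a tame matrix is tame whenever it is bounded.

Every tensor with $|T(i_1,\dots,i_r)|\le CJ_{\{i_1,\dots,i_r\}}$ is tame. Indeed, (T1) and (T2) follow from (S.1) and

$$\Bigl|\sum T\xi\eta\Bigr|^2\le\sum|T||\xi|^2\cdot\sum|T||\eta|^2 .$$

For (T3), the sum of $|T|^2$ over all variables other than $u,v$ is at most $CJ_{uv}^2$.

**Lemma 3 (contraction).** *Consider tensors $T(\alpha,\gamma,K)$ and $T'(\beta,\gamma,K')$. The sets of variables $\alpha,\beta$ may overlap, while $\gamma,K,K'$ are disjoint from them and from one another. Assume that $\beta\ne\emptyset$ and that $T,T'$ have a common variable $j$. For a kernel $\Gamma$ of bounded operator norm, let*

$$T''(\alpha\cup\beta)=\sum_{\gamma,K,K'}T\,\Gamma(K,K')\,T' .$$

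*(a) $\|T''\|_2\le C\|T\|_2\,\|T'\|_{\beta,\;(\alpha\cap\beta)\cup\gamma\cup K'}$.*

*(b) If $\alpha\ne\emptyset$ and $T,T'$ are tame with constants $t,t'$, then $T''$ is tame with constant $Ctt'$.*

*Proof.* Let $(S,S')$ be a cover of $\alpha\cup\beta$, with $\alpha\neq\emptyset$. After exchanging $S$ and $S'$ if necessary, both $S\cap\alpha$ and $S'\cap\beta$ are nonempty.

Sum $T\xi$ over the variables that occur in none of $T',\Gamma,\eta$. Likewise, sum $T'\eta$ over those that occur in none of $T,\Gamma,\xi$. The two results depend on the same variables, apart from $K$ and $K'$. Cauchy–Schwarz gives

$$\Bigl|\sum T''\xi\eta\Bigr|\le C\,\|T\|_{S\cap\alpha,\,R}\;\|T'\|_{S'\cap\beta,\,R'}, \tag{S.7}$$

where

$$R=\gamma\cup K\cup\bigl(\alpha\cap(\beta\cup S')\bigr),\qquad R'=\gamma\cup K'\cup\bigl(\beta\cap(\alpha\cup S)\bigr).$$

Both $R$ and $R'$ contain $j$, so this proves (T1). The same calculation with $S=\emptyset$ and $\xi=1$ has first factor $\|T\|_2$. It proves (a), and it allows $\alpha=\emptyset$.

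For (T2), suppose first that $u,v$ both belong to $\alpha$, or both to $\beta$. They then lie on one side of the corresponding cover in (S.7), and (T2) for that factor applies.

Otherwise, by symmetry, let $u\in\alpha\setminus\beta$ and $v\in\beta\setminus\alpha$ both lie in $S'$. Write

$$1_{u\neq v}=1_{u\ne v}1_{u\ne j}+1_{u=j}1_{j\ne v}.$$

In the first term, absorb $1_{u\ne v}$ into $\eta$ and apply (T2) to $T$, using $u,j\in R$. In the second term, $1_{u=j}\eta$ is a vector of norm at most one in the variables $S'\cup\{j\}$. Thus (S.7) holds with $j$ added to $S'\cap\beta$, and (T2) applies to $1_{j\ne v}T'$.

For (T3), if $u,v$ belong to the same factor, apply (a) with that factor in the $\ell^2$ norm. Otherwise, split according to $j\in B$ or $j\in A$. In each part, one factor has a variable in $A$ and a variable in $B$, so (a) applies again. $\square$

In particular, applying a tame matrix to one variable of a tame tensor with at least two variables preserves tameness.

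Let $1_{\ne}$ denote restriction to pairwise distinct sites. For tame matrices $G_1,\dots,G_r$,

$$\|(1-1_{\ne})(G_1\otimes\cdots\otimes G_r)1_{\ne}\|\le C\epsilon. \tag{S.8}$$

To see this, note that $G_1(u,v)G_2(u,v')$ is tame by Lemma 3. Apply (T2) with the cover $(\{v,v'\},\{u\})$, and do the same for every pair of outputs.

### B. Products of polynomial families

A family of polynomials $U_\alpha$ is *tame* if every tensor $\hat U_\alpha^{(r)}(a_1,\dots,a_r)$ is tame, with the sites in $\alpha$ counted as variables. Norms of families are square-summed:

$$\|U\|_F^2=\sum_\alpha\|U_\alpha\|_F^2,\qquad\|U\Omega\|^2=\sum_\alpha\|U_\alpha\Omega\|^2 .$$

For families $U_{\alpha\gamma}$ and $V_\gamma$ with $\gamma\ne\emptyset$, put $(UV)_\alpha=\sum_\gamma U_{\alpha\gamma}V_\gamma$. Let $\mathsf t(U,V)_\alpha$ be the polynomial with coefficients $\sum_\gamma\langle(\partial_IU_{\alpha\gamma})V_\gamma\rangle$, and define

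$$U\diamond V=UV-\mathsf t(U,V).$$

Thus $U\diamond V$ omits the terms in which no derivative acts on $V$. In particular, it has zero expectation.

**Lemma 4.**

*(a) Single polynomials satisfy $\|OO'\|_F\le C\|O\|_F\|O'\|_F$.*

*(b) If $U_{\alpha\gamma},V_\gamma$ are tame and $\alpha\ne\emptyset$, then $U\diamond V$ is tame. If $U_j,V_j$ are tame, so is the unsummed product $U_jV_j$.*

*(c) If $U_{\alpha\gamma}$ is tame and $\alpha\neq\emptyset$, then every polynomial family $V$ satisfies*

$$\|UV\|_F\le C\|V\|_F,\qquad\|\mathsf t(U,V)\|_F\le C\|V\Omega\|,\qquad\|UV\Omega\|^2\le C\|V\Omega\|\,\|V\|_F .$$

*(d) Let $V_\gamma$ be tame, and let each polynomial $U_\gamma$ act trivially on the sites of $\gamma$. If $\gamma$ runs over single letters $a$, then*

$$\widehat{U\diamond V}(I)=\sum_{b\in I}\sum_a\hat U_a(I\setminus b)\,\hat V_a(b) \tag{S.9}$$

*up to an error of $\ell^2$ norm $C\epsilon\|U\|_F$. If $\gamma$ runs over words of a fixed length at least two, then $\|U\diamond V\|_F\le C\epsilon\|U\|_F$.*

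*Proof.* Expanding both factors at the site of a letter $c$ gives

$$\partial_c(OO')=(\partial_cO)O'+O\,\partial_cO'+\sum_{a,b}(\partial_aO)\,\theta_{abc}\,(\partial_bO').$$

Here $a,b$ lie on the site of $c$, and $\theta_{abc}=\partial_c(\sigma_a\sigma_b)-\delta_{ac}\sigma_b-\delta_{bc}\sigma_a$ is a bounded operator on that site.

By iteration, the coefficient of a product at a word $I$ is a bounded sum of terms

$$\sum_\gamma\bigl\langle(\partial_{I_1}\partial_{I'}U)\,\theta\,(\partial_{I_2}\partial_{I''}V)\bigr\rangle,\qquad I=I_1\sqcup I_2\sqcup I_3. \tag{S.10}$$

The words $I',I''$ occupy the sites of $I_3$, and $\theta$ is a product of bounded operators on those sites. Lemma 1 and Cauchy–Schwarz now give (a).

We absorb $\theta$ into the left factor, which acts trivially on the sites of $I_3$. By (a), this increases its norm by at most a constant factor. It also preserves tameness. Indeed, suppose that $O$ acts trivially on the site of $a$, and that this site is an index of the family. Then $\widehat{\sigma_aO}(K)$ equals $\hat O(K\setminus a)$ for $a\in K$, and $\langle(\partial_KO)\sigma_a\rangle$ otherwise. Both are contractions with an identity matrix in the sense of Lemma 3, the second by (S.2).

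By (S.2), each term (S.10) is now a contraction as in Lemma 3. In $U\diamond V$, the right factor has a free variable because $I_2\cup I_3\ne\emptyset$. In $U_jV_j$, the index $j$ is free in both factors. Lemma 3(b) proves (b).

The first bound in (c) is Lemma 3(a), with $V$ in the $\ell^2$ norm. For the second, Lemma 1 shows that $O\mapsto\langle OV_\gamma\rangle$ has norm at most $C\|V_\gamma\Omega\|$ as a functional of $\hat O$. Now apply (T1) to $\hat U_{\alpha\gamma}(I\cup K)$ with the cover $(\alpha\cup I,\gamma\cup K)$. For the third, use $\|UV\Omega\|^2\le\|V\Omega\|\,\|U^\dagger UV\Omega\|$, then Lemma 1 and the first bound twice.

For (d), apply Lemma 3(a) with $U$ in the $\ell^2$ norm. The cover for $V$ is $(I_2\cup I_3,\ \gamma\cup I_3\cup K')$. By (T2), a term is $O(\epsilon\|U\|_F)$ whenever one side contains two distinct sites. This covers the following cases:

- $|\gamma|\ge2$;
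- $|I_2\cup I_3|\ge2$;
- $I_3\ne\emptyset$, since $U_\gamma$ is trivial on the sites of $\gamma$;
- $K'$ contains a site outside $\gamma$.

The remaining terms have $\gamma=a$, $I_3=\emptyset$ and $I_2=\{b\}$. If $K'=\emptyset$, they give (S.9). Otherwise $K'=\{a'\}$ lies on the site of $a$, and the term is

$$\sum_{a,a'}\langle(\partial_{I_1}U_a)\sigma_{a'}\rangle\,\hat V_a(\{b,a'\}).$$

Its $\ell^2$ norm is $O(\epsilon\|U\|_F)$ by Lemma 2(b), Lemma 1 and (T1). $\square$

## Supplementary Note 3. Polynomials that annihilate the ground state

### A. Linearized dynamics

Let $\mathcal L=[H,\cdot\,]$ and $L(b,a)=\widehat{\mathcal L\sigma_a}(b)$. The matrix $iL$ is real. Write $L_l$ for $L$ acting on the $l$th variable of a tensor.

**Lemma 5.** *The matrix $L$ is tame. The map $\mathcal L$ preserves tame families, and*

$$\widehat{\mathcal LO}^{(r)}=1_{\ne}\sum_{l=1}^rL_l\,\hat O^{(r)}$$

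*up to an error of $\ell^2$ norm $C\epsilon\|O\|_F$.*

*Proof.* For $I=\{a_1,\dots,a_r\}$, let $H_I=[\cdots[H,\sigma_{a_1}],\dots,\sigma_{a_r}]$. We have $|\hat H_I(K)|\le CJ_X$, where $X$ consists of the sites of $I$ and $K$. These families are therefore tame, and so is $L$.

Commuting $H$ through a word gives

$$\mathcal LO=\sum_{1\le|I|\le k}(\partial_IO)H_I .$$

The terms omitted by $\diamond$ have total coefficient

$$\sum_{I\neq\emptyset}\langle(\partial_K\partial_IO)H_I\rangle=\langle[H,\partial_KO]\rangle=0 .$$

Thus the products can be replaced by $\diamond$ products, and Lemma 4(b) and (d) apply. $\square$

**Lemma 6.** *For $|t|\le\epsilon^{-1/3}$, the matrix $e^{itL}$ is tame with constant $C(1+|t|)^3$.*

*Proof.* Let $f$ be real, $f(s)=e^{isL}f$, and $m=\max_{|s|\le|t|}|f(s)|$. By Lemmas 1 and 5, the derivative of $e^{-isH}\sigma(f(s))\Omega$ has norm at most $C\epsilon m$. Hence (S.5) gives

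$$|f_x(s)|+|f_p(s)|\le C|f|+C\epsilon(1+|t|)m. \tag{S.11}$$

Next we show that the $zz$ block of $L$ is Hermitian up to $O(\epsilon)$. For a $z$-letter $c$ at site $i$, (S.3) gives

$$\mathcal L\sigma_c=[\bar h_i,\sigma_c]+\sum_{a\text{ at }i}[\sigma_a,\sigma_c]\phi_a .$$

By Lemma 2(a), the first term equals $[Q_i\bar h_iQ_i,\sigma_c]+O(\epsilon)$. Commutation with $Q_i\bar h_iQ_i$ is Hermitian on the $z$ components.

The second term has no linear coefficient at $i$, because $\langle\phi_a\rangle=0$. Its coefficient at a letter $b$ on a site $j\ne i$ is $\sum_a\langle[\sigma_a,\sigma_c]\,\partial_b\partial_aH\rangle$. Since $\langle0|[\sigma_a,\sigma_c]|0\rangle=0$, Lemma 2(b) bounds this by $C\epsilon J_{ij}$. By (S.1), these entries form a matrix of norm $O(\epsilon)$.

It follows that $|f_z(s)|$ changes at rate at most $C(|f_x(s)|+|f_p(s)|)+C\epsilon m$. Together with (S.11), this gives

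$$m\le C(1+|t|)|f|+C\epsilon(1+|t|)^2m .$$

Therefore $\|e^{itL}\|\le C(1+|t|)$ in the stated range. The other conditions in (S.6) follow from

$$[1_X,e^{itL}]=i\int_0^te^{i(t-s)L}[1_X,L]e^{isL}\,ds .\qquad\square$$

### B. Construction of the annihilators

The $x$-letters and $p$-letters share the index set $(i,\mu)$.

**Proposition 1.** *There is a tame family $\zeta_a$, indexed by the $p$-letters and $z$-letters, such that $\|\zeta_a\Omega\|\le C\epsilon^N$ for each $a$ and the following hold.*

*(a) For a $p$-letter $a$, the linear part of $\zeta_a$ is*

$$-ip_a+\sum_b(G+iG')_{ab}\,x_b+(\text{a combination of }z\text{-letters}).$$

*Here $G,G'$ are real, and $f\cdot Gf\ge C^{-1}|f|^2$ for real $f$.*

*(b) With $a$ ranging over the $z$-letters and $b$ over all letters, the matrix $\hat\zeta_a(b)-\delta_{ab}$ is $O(\epsilon)$.*

*Proof.* **Step 1: expansion of the dynamics.** For $|t|\le\epsilon^{-1/3}$, let $\mathcal S_t$ act on $\hat O^{(r)}$ by $1_{\ne}(e^{itL})^{\otimes r}$. Put $\mathcal R_t=i\mathcal L\mathcal S_t-\frac{d}{dt}\mathcal S_t$. Both maps preserve Hermiticity. By Lemmas 3, 5 and 6, they also preserve tame families, with constants polynomial in $1+|t|$.

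Up to the error in Lemma 5, $\mathcal R_t$ acts by $-i\,1_{\neq}(\sum_lL_l)(1-1_{\neq})(e^{itL})^{\otimes r}$. Hence (S.8) gives

$$\|\mathcal R_tO\|_F\le C\epsilon(1+|t|)^C\|O\|_F .$$

Iterate the identity

$$e^{it\mathcal L}=\mathcal S_t+\int_0^te^{i(t-s)\mathcal L}\mathcal R_s\,ds$$

$N$ times, and let $\mathcal S^{(N)}_t$ be the sum of the terms with fewer than $N$ factors $\mathcal R$. This map preserves Hermiticity and tame families, again with polynomial constants. Since $\|(e^{is\mathcal L}O)\Omega\|=\|O\Omega\|$, Lemma 1 bounds the remainder:

$$\|(e^{it\mathcal L}O-\mathcal S_t^{(N)}O)\Omega\|\le C\epsilon^N(1+|t|)^C\|O\|_F. \tag{S.12}$$

**Step 2: filtering.** Choose a smooth, real, even function $\chi$ with $\chi(\omega)=|\omega|^{-3}$ for $|\omega|\ge\Delta$. This function and all its derivatives are integrable. Hence $\chi(\omega)=\int v(t)e^{i\omega t}dt$, where $v$ is real and decays faster than every power. Define the tame Hermitian family

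$$y_a=\int_{|t|\le\epsilon^{-1/3}}v(t)\,\mathcal S_t^{(N)}(i\mathcal L)^3x_a\,dt .$$

Write $x(f)=\sum f_ax_a$ and $y(f)=\sum f_ay_a$. Since $x(f)\Omega\perp\Omega$, we have $\chi(H)(iH)^3x(f)\Omega=-ix(f)\Omega$. The decay of $v$ and (S.12) therefore give

$$\|(x(f)-iy(f))\Omega\|\le C\epsilon^N|f|. \tag{S.13}$$

**Step 3: the $p$-letters.** Let $\Sigma_{ab}=\langle x_ax_b\rangle$. Lemma 1 and (S.5) give $C^{-1}\le\Sigma\le C$. Let $\Sigma'_{ab}$ be the coefficient of $p_b$ in the linear part of $y_a$. This matrix is real and tame.

By (T2), the coefficients of $y(f)$ on words of length at least two have norm $O(\epsilon|f|)$. Evaluate $\operatorname{Im}\langle x(f')y(f)\rangle$ for real $f,f'$, once by (S.4) and once by (S.13). The comparison gives $\Sigma'=\Sigma+O(\epsilon)$.

Hence $G=(\Sigma')^{-1}$ is real and tame, and it equals $\Sigma^{-1}+O(\epsilon)$. Set

$$\zeta_a=\sum_bG_{ab}(x_b-iy_b).$$

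All $x_b$ and $y_b$ have zero expectation, so Lemma 3 shows that this family is tame. Equation (S.13) gives $\|\zeta_a\Omega\|\le C\epsilon^N$, and (a) holds by construction.

**Step 4: the $z$-letters.** For $a=(i,\mu)$, let $\tau_a$ be the terms at site $i$ in the linear part of $\zeta_a$. By (T2), $\|\zeta_a-\tau_a\|_F\le C\epsilon$. Hence $\|\tau_a\Omega\|\le C\epsilon$, and so $\|\tau_a|0\rangle\|\le C\epsilon$.

The $p$ component of $\tau_a$ is $-ip_\mu$, so its $x$ component must be $x_\mu+O(\epsilon)$. Thus $\langle0|\tau_a=2\langle\mu|+O(\epsilon)$. For $1\le\mu'<d$, define

$$\zeta_{i\mu'\mu}=\tfrac12\,|\mu'\rangle\langle0|_i\;\zeta_{(i,\mu)} .$$

This family is tame by Lemma 4(b), and each member annihilates $\Omega$ up to $C\epsilon^N$. By Lemma 4(a), its linear coefficients at site $i$ agree with those of $|\mu'\rangle\langle\mu|$ up to $O(\epsilon)$.

For the remaining linear coefficients, use $\||0\rangle\langle\mu'|_i\Omega\|\le C\epsilon$, Lemma 1 and (T1):

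$$\sum_i\Bigl|\sum_{b\text{ not at }i}f_b\,\hat\zeta_{i\mu'\mu}(b)\Bigr|^2\le C\epsilon^2\sum_i\Bigl\|\sum_{b\text{ not at }i}f_b\,\partial_b\zeta_{(i,\mu)}\Bigr\|_F^2\le C\epsilon^2|f|^2 .$$

Changing basis at each site from $|\mu'\rangle\langle\mu|$ to $z_\lambda$ proves (b). $\square$

## Supplementary Note 4. Elimination of unmeasured variables

### A. Division by a polynomial family

Let $\mathcal A$ be either all letters in $A$ or all $x$-letters in $A$. In both cases, products of polynomials in $\mathcal A$ are again polynomials in $\mathcal A$. Split $\mathcal A=\mathcal E\sqcup\mathcal K$ into letters to be eliminated and letters to be kept.

Let $(V_a)_{a\in\mathcal E}$ be a tame family of polynomials in $\mathcal A$, and put $\Phi(b,a)=\hat V_a(b)$. Assume $\|\Phi_{\mathcal{EE}}^{-1}\|\le C$. Define the tame matrices

$$\Psi=\Phi_{\mathcal{EE}}^{-1}1_{\mathcal E},\qquad\Xi=1-\Phi\Psi .$$

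Then $\Xi$ is a projection onto $\ell^2(\mathcal K)$, and $\Xi\Phi=0$.

**Lemma 7.** *For $c\in\mathcal E$ there is a decomposition*

$$\sigma_c=F_c+(U\diamond V)_c+R_c,\qquad\|R_c\|_F\le C\epsilon^N,$$

*with the following properties.*

- *$F$ is a tame family of polynomials in $\mathcal K$, with $\langle F_c\rangle=0$.*
- *$\|\sum_cf_cF_c-\sigma(\Xi f)\|_F\le C\epsilon|f|$.*
- *$U_{ca}$ is a tame family of polynomials in $\mathcal A$, and it acts trivially on the site of $a$.*

*If $\mathcal A$ consists of $x$-letters and $V$ is Hermitian, then $F,U,R$ are Hermitian.*

*Proof.* Let $O$ be a polynomial in $\mathcal A$ with $\langle O\rangle=0$. For $r\ge1$, define

$$u^{(r)}=\frac1r\sum_{l=0}^{r-1}\Bigl[\Psi\otimes\operatorname{Sym}\bigl(\Xi^{\otimes l}\otimes1^{\otimes(r-1-l)}\bigr)\Bigr]\hat O^{(r)},$$

where $\operatorname{Sym}$ averages over permutations of the output variables. Telescoping $1-\Xi^{\otimes r}$ and using the symmetry of $\hat O^{(r)}$ gives

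$$\hat O^{(r)}=\Xi^{\otimes r}\hat O^{(r)}+r\operatorname{Sym}(\Phi\otimes1)u^{(r)}. \tag{S.14}$$

Let $F[O]$ have zero expectation and coefficients $1_{\ne}\Xi^{\otimes r}\hat O^{(r)}$. Let $U[O]_a$ have coefficients $(1_{\ne}u^{(r)})(a,\cdot)$ on words of length $r-1$. These polynomials involve only the required letters, and $U[O]_a$ is trivial on the site of $a$.

By (S.8), replacing $u^{(r)}$ by $1_{\ne}u^{(r)}$ costs $O(\epsilon\|O\|_F)$. After this replacement, the last term of (S.14), restricted to distinct sites, is the right side of (S.9). Hence

$$\mathcal TO:=O-F[O]-U[O]\diamond V$$

satisfies $\|\mathcal TO\|_F\le C\epsilon\|O\|_F$. It is again a polynomial in $\mathcal A$ with zero expectation.

The linear maps $F[\cdot]$, $U[\cdot]$ and $\mathcal T$ preserve tame families by Lemmas 3 and 4(b). Now set

$$F_c=\sum_{l<N}F[\mathcal T^l\sigma_c],\qquad U_c=\sum_{l<N}U[\mathcal T^l\sigma_c],\qquad R_c=\mathcal T^N\sigma_c .$$

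In $\sum_cf_cF_c$, the term $l=0$ is $\sigma(\Xi f)$, and the other terms have norm $O(\epsilon|f|)$. In the commuting Hermitian case, every coefficient in the construction is real. $\square$

### B. Conditional correlations with the complement

For $X\subseteq A$, let $\mathcal M_X$ be the algebra generated by the $x$-letters of $X$ and all operators on $B$.

**Proposition 2.** *There are weights $w_i\ge0$ with*

$$\sum_{i\in A}w_i\le C(W+|A|D^{-M})$$

*such that the following holds for every partition $A=X\sqcup Y$. For each $x$-letter $c$ in $Y$, there are a number $\delta_c\geq0$ and a Hermitian polynomial $F'_c$ in the $x$-letters of $X$ with*

$$|\langle\Theta(x_c-F'_c)\rangle|^2\le\delta_c\langle\Theta^2\rangle\quad\text{for all Hermitian }\Theta\in\mathcal M_X. \tag{S.15}$$

*Moreover, $\|F'_c\|_F\le C\epsilon$ and $\sum_c\delta_c\le C\sum_{i\in Y}w_i$.*

**Remark.** The weights do not depend on the partition. This is what allows us to average over the measurement order without losing another logarithm.

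*Proof.* **Step 1: eliminating $p$ and $z$.** Keep the annihilators $\zeta_a$ whose index lies in $A$. Let $\zeta_a^A$ retain only their coefficients on words inside $A$. This family is tame, and (T3) gives

$$\|\zeta-\zeta^A\|_F^2\le CW,\qquad\|\zeta^A\Omega\|^2\le C(W+|A|\epsilon^{2N}). \tag{S.16}$$

Apply Lemma 7 with $V=\zeta^A$, taking $\mathcal E$ to be the $p$-letters and $z$-letters of $A$. By Proposition 1, $\Phi_{\mathcal{EE}}$ is within $O(\epsilon)$ of a bounded block-triangular matrix with diagonal blocks $-i$ and $1$. Its inverse is therefore bounded. We obtain

$$p_c=F_c+(U\diamond\zeta^A)_c+R_c,$$

where $F_c$ is a polynomial in the $x$-letters of $A$.

Write $E_c=p_c-F_c=E'_c+E''_c$, with

$$E'=U(\zeta^A-\zeta)-\mathsf t(U,\zeta^A)+R,\qquad E''=U\zeta .$$

By (T1), $\|\zeta\|_F^2\le C|A|$. Lemma 4(c) and (S.16) then give

$$\|E'\|_F^2\le C(W+|A|\epsilon^{2N}),\qquad\|E''\|_F^2\le C|A|,\qquad\|E''\Omega\|^2\le C|A|\epsilon^N .$$

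Define

$$w_i=\epsilon^{N/2}+\sum_{c\text{ at }i}\Bigl(\|E'_c\|_F^2+\epsilon^{-N/2}\|E''_c\Omega\|^2+\epsilon^{N/2}\|E''_c\|_F^2\Bigr).$$

Since $\epsilon^{N/2}=D^{-M}$, these weights have the stated sum.

We also need the linear part of $F$. Apply $\Xi\Phi=0$ to the columns indexed by $z$-letters. This shows that $\Xi$ is $O(\epsilon)$ on the $z$ components. The columns indexed by $p$-letters then show that $iF$ has linear coefficient matrix $(G+iG')_{AA}+O(\epsilon)$.

Let $V_c$ be the Hermitian part of $iF_c$. This family is tame, with linear coefficient matrix $G_{AA}+O(\epsilon)$.

**Step 2: eliminating $x$ on $Y$.** By Proposition 1(a), every principal submatrix of this real matrix has a bounded inverse. Apply Lemma 7 to the $x$-letters of $A$, with $\mathcal E$ the $x$-letters of $Y$. From now on, all family indices are restricted to $Y$. We obtain Hermitian polynomials satisfying

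$$x_c-F'_c=\bigl(U'V-\mathsf t(U',V)+R'\bigr)_c. \tag{S.17}$$

The index $c$ lies in $Y$, all letters of $F'_c$ lie in $X$, and $\langle F'_c\rangle=0$. Hence (T2) gives $\|F'_c\|_F\le C\epsilon$.

Let $O$ be Hermitian and commute with $p_a$ and with every $x$-letter of $A$. Then $\langle Op_a\rangle$ is real, so

$$\langle OV_a\rangle=\operatorname{Re}\langle O\,iF_a\rangle=-\operatorname{Re}\langle O\,iE_a\rangle. \tag{S.18}$$

Because $U'_{ca}$ is trivial on the site of $a$, we may take $O=\partial_IU'_{ca}$. With Lemma 4(c), this gives

$$\|\mathsf t(U',V)\|_F\le\|\mathsf t(U',E)\|_F\le C\|E\Omega\| .$$

We may also take $O=\Theta U'_{ca}$ in (S.18). Combined with (S.17), this gives

$$\langle\Theta(x_c-F'_c)\rangle=\operatorname{Re}\langle\Theta\Omega|\xi_c\rangle,\qquad\xi_c=\bigl(-iU'E-\mathsf t(U',V)+R'\bigr)_c\,\Omega .$$

Thus (S.15) holds with $\delta_c=\|\xi_c\|^2$. Finally, Lemmas 1 and 4(c) give

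$$\sum_c\delta_c\le C\Bigl(\|E'\|_F^2+\|E''\Omega\|\,\|E''\|_F+\|E\Omega\|^2+|Y|\epsilon^{2N}\Bigr)\le C\sum_{i\in Y}w_i .\qquad\square$$

## Supplementary Note 5. Proof of Theorem 1

Measure every site of $A$ in its basis $|e_s\rangle$, and let $\mathbf s_X$ denote the outcomes on $X$. Given $\mathbf s_A$, the state of $B$ is pure. Therefore

$$S_A=I(\mathbf s_A:B). \tag{S.19}$$

### A. Information carried by one outcome

**Lemma 8.** *In the setting of Proposition 2, let $i\in Y$ and $\delta_i=\sum_{c\text{ at }i}\delta_c$. Then*

$$I(\mathbf s_i:B\mid\mathbf s_X)\le C(\delta_i+D^{-M})\log D .$$

*Proof.* Condition on $\mathbf s_X$, and let $\mathbb E$ average over its value. Let $\rho$ be the conditional state of $B$. Let $\rho_s$ be its unnormalized part for outcome $s$ at site $i$. Put

$$\pi_s=\operatorname{tr}\rho_s,\qquad\omega_s=\rho_s-\pi_s\rho .$$

The projector $\Pi_s=|e_s\rangle\langle e_s|_i$ equals $\langle\Pi_s\rangle$ plus a bounded real combination of the $x$-letters at $i$. Replace each $x_c$ in this expression by $F'_c$. The result is a function $\tilde\pi_s$ of $\mathbf s_X$, and (S.15) gives

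$$|\langle\Theta(\Pi_s-\tilde\pi_s)\rangle|^2\le C\delta_i\langle\Theta^2\rangle. \tag{S.20}$$

*Small outcome probabilities.* Taking $\Theta=\pi_s-\tilde\pi_s$ in (S.20) gives $\mathbb E(\pi_s-\tilde\pi_s)^2\le C\delta_i$. Since $\|F'_c\|_F\le C\epsilon$, Lemmas 1 and 4(a) give

$$\mathbb E(\tilde\pi_s-\langle\Pi_s\rangle)^{2M}\le C\epsilon^{2M}.$$

Also $\langle\Pi_s\rangle\ge3/(4d)$, by Lemma 2(a). Markov's inequality yields

$$\Pr\Bigl[\min_s\pi_s<\frac1{2d}\Bigr]\le C(\delta_i+D^{-M}). \tag{S.21}$$

On this event we bound the conditional information by $\log d$.

*A second-moment bound.* Work in an eigenbasis of $\rho$ on its support, with eigenvalues $\lambda_l>0$. Define

$$\mathcal F_s=\sum_{l,m}\frac{2|(\omega_s)_{lm}|^2}{\lambda_l+\lambda_m}.$$

For each value of $\mathbf s_X$, choose $\Theta_{lm}=2(\omega_s)_{lm}/(\lambda_l+\lambda_m)$. Then $\operatorname{tr}\rho\Theta=0$ and $\operatorname{tr}\rho_s\Theta=\operatorname{tr}\rho\Theta^2=\mathcal F_s$. Thus (S.20) gives

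$$\mathbb E\mathcal F_s\le C\delta_i. \tag{S.22}$$

*Conversion to relative entropy.* Operator concavity bounds $\log\tau-\log\rho$ above by the derivative of the logarithm at $\rho$ in the direction $\tau-\rho$. Take the trace against $\tau=\rho_s/\pi_s$, using continuity if $\tau$ is singular. For the relative entropy $S(\cdot\|\cdot)$, this gives

$$\pi_s\,S(\rho_s/\pi_s\,\|\,\rho)\le\frac1{\pi_s}\sum_{l,m}|(\omega_s)_{lm}|^2\,\frac{\log\lambda_l-\log\lambda_m}{\lambda_l-\lambda_m}. \tag{S.23}$$

The quotient is $1/\lambda_l$ when the two eigenvalues coincide.

If the ratio of the larger eigenvalue to the smaller is at most $D^M$, the quotient is at most $(2+M\log D)/(\lambda_l+\lambda_m)$. Otherwise it is at most

$$\frac{M\log D}{(D^M-1)\min(\lambda_l,\lambda_m)} .$$

Since $-\rho\le\omega_s\le\rho$, we can write $\omega_s=\rho^{1/2}Z\rho^{1/2}$ with $Z$ Hermitian and $\|Z\|\le1$. Hence

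$$\sum_{l,m}\frac{|(\omega_s)_{lm}|^2}{\min(\lambda_l,\lambda_m)}\le2\operatorname{tr}\rho Z^2\le2 .$$

Outside the event in (S.21), the right side of (S.23) is therefore at most $C(\mathcal F_s+D^{-M})\log D$. The conditional information is the sum of the left sides over $s$. Averaging and using (S.21) and (S.22) proves the lemma. $\square$

### B. Summing over the sites

Order the sites of $A$ uniformly at random as $i_1,\dots,i_{|A|}$. Put $X_t=\{i_1,\dots,i_{t-1}\}$ and $Y_t=A\setminus X_t$. Given $X_t$, the site $i_t$ is uniform in $Y_t$. The set $Y_t$ is itself a uniformly random subset of its size. Lemma 8 and Proposition 2 therefore give

$$\mathbb E\,I(\mathbf s_{i_t}:B\mid\mathbf s_{X_t})\le C\Bigl(\mathbb E\frac1{|Y_t|}\sum_{i\in Y_t}w_i+D^{-M}\Bigr)\log D=C\Bigl(\frac1{|A|}\sum_{i\in A}w_i+D^{-M}\Bigr)\log D .$$

Sum over $t$. By the chain rule and (S.19),

$$S_A\le C\Bigl(\sum_{i\in A}w_i+|A|D^{-M}\Bigr)\log D\le C\bigl(W+|A|D^{-M}\bigr)\log D .$$

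This proves Theorem 1. $\square$
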